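\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Lifting of quasinilpotent contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $I$ be a closed ideal of a $C^*$-algebra $A$. An element $b$ of $A/I$ has many preimages, or lifts, in $A$. For each lift $a$ and each polynomial $p$ we have $\|p(a)\|\ge\|p(b)\|$, and the spectrum of $a$ contains that of $b$. One would like to choose $a$ so that as little as possible is lost.

Shulman \cite{Sh} showed that a contraction with $b^n=0$ lifts to a contraction with $a^n=0$. Equivalently, the universal $C^*$-algebra of the relations $x^n=0$, $\|x\|\le1$ is projective, which means that its homomorphisms into quotients always lift. Here we weaken the hypothesis, asking only that $b$ be quasinilpotent ($\|b^n\|^{1/n}\to0$), and we also strengthen the conclusion.

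\begin{problem}\label{problem}
Does every quasinilpotent $b\in A/I$ have a quasinilpotent lift $a$? If so, for which families of polynomials $p$ can one also require that
\begin{equation}\label{eq}
\|p(a)\|=\|p(b)\|\,?
\end{equation}
\end{problem}

For the Calkin algebra, quasinilpotent lifts are provided by the West decomposition \cite{West}. For general quotients, the earlier results known to us are the following. Olsen and Pedersen \cite{OP} lifted the relation $x^n=0$. Akemann and Pedersen \cite{AP} obtained (\ref{eq}) for $p=x,\dots,x^N$ when $b^N\ne0$, and for all monomials when $b$ is \emph{not} quasinilpotent. Loring and Shulman \cite{LSnil} extended the theorem of \cite{Sh} by lifting a nilpotent together with the norms of all its powers. They also treated several nilpotent variables subject to finitely many homogeneous norm conditions. Their spectral radius formula \cite{LSrad} gives a short proof of the theorem of \cite{Sh} (see \cite{LSalg}), and for nilpotent $b$ it yields (\ref{eq}) for any finite family of polynomials.

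When $A=B(H)$ and $I$ consists of the compact operators, (\ref{eq}) is the subject of two questions of Olsen \cite{Ol77}. Given an operator $T$ and a polynomial $p$, is there a compact $K$ such that $\|p(T+K)\|$ equals the essential norm $\|p(T)\|_e$? Can $K$ be chosen independently of $p$? Both are listed as open in \cite{LSrad}, where earlier partial results are surveyed. In that paper the first question is answered positively when the essential spectral radius of $p(T)$ is less than $\|p(T)\|_e$. Smith and Ward \cite{SW} showed that the analogue of the second question fails for an ideal in a block-diagonal algebra.

Our aim is to answer Problem \ref{problem} in an arbitrary $C^*$-algebra. We prove in Theorem \ref{main} that \emph{for each $d$, a quasinilpotent element has a quasinilpotent lift satisfying \textup{(\ref{eq})} for all $p$ of degree at most $d$ with $p(0)=0$, and a nilpotent element has a lift satisfying \textup{(\ref{eq})} for all polynomials at once.} In particular, quasinilpotent contractions lift to quasinilpotent contractions. Neither restriction on $p$ in the first statement can be dropped. The second statement produces new projective $C^*$-algebras.

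In the last section we turn to Olsen's questions. The second one has a positive answer if a power of $T$ is compact, but \emph{a negative answer in general} (Theorem \ref{second}). The first has a positive answer whenever $\|p(T)\|_e$ is not the modulus of a critical value of $p$ (Theorem \ref{first}). We do not settle the first question in full. Nor do we decide whether every quasinilpotent has a lift preserving the norms of all its powers.

\section{Paths of nilpotents}

The image of $a\in A$ in $A/I$ is written $\dot a$. We assume throughout that $A$ is unital and $I\ne A$. This costs nothing, because after a unit is adjoined to $A$, the lifts of an element of $A/I$ still lie in $A$. We use the theorem of Olsen and Pedersen \cite{OP} in the following form: in any quotient of any $C^*$-algebra, an element with $b^n=0$ has a lift with $a^n=0$.

Apostol and Voiculescu \cite{AV} proved that a quasinilpotent operator on a Hilbert space is a limit of nilpotent operators. We need approximants that lie in the given $C^*$-algebra and vary continuously. The construction starts from the series of Rota \cite{Rota} and of Murphy and West \cite{MW}.

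\begin{theorem}\label{path}
Let $b$ be a quasinilpotent element of a unital $C^*$-algebra $B$. There is a continuous path $(b_\delta)_{0\le\delta\le1}$ in $B$ such that $\|b_\delta-b\|\le32\delta$, and such that for each $\delta_0>0$ there is $n$ with $b_\delta^n=0$ for all $\delta\ge\delta_0$.
\end{theorem}

\begin{proof}
For $0<\delta\le1$ put
$$z=\sum_{k\ge0}\delta^{-2k}b^{*k}b^k,\qquad y=z^{1/2},\qquad h=\log_2y\ge0.$$
Since $b^*zb=\delta^2(z-1)\le\delta^2z$, we have $\|yby^{-1}\|\le\delta$. For $j=0,1,\dots$ let $\varphi_j(s)=\max\{0,1-|s-j|\}$ and $e_j=\varphi_j(h)$. Only finitely many $e_j$ are non-zero, their sum is $1$, and $e_ie_j=0$ if $|i-j|\ge2$. Define
$$b_\delta=\sum_{i\le j-2}e_ibe_j .$$

On an interval $[\delta_0,1]$ the series for $z$ converges uniformly. So on this interval $h$ depends continuously on $\delta$ and is bounded by some integer $N$. Thus $e_j=0$ for $j>N$, and $b_\delta$ is continuous in $\delta$. If a product $(e_{i_1}be_{j_1})\cdots(e_{i_k}be_{j_k})$ of summands of $b_\delta$ is non-zero, then $j_r\le i_{r+1}+1<j_{r+1}$ for all $r<k$. Hence $b_\delta^{N+2}=0$.

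It remains to estimate $b-b_\delta$. We have
$$\|e_ibe_j\|\le\|e_iy^{-1}\|\,\|yby^{-1}\|\,\|ye_j\|\le2^{j-i+2}\delta .$$
Fix $l=i-j$ and the parity of $j$. Any two distinct terms $u,v$ of the form $e_{j+l}be_j$ then satisfy $u^*v=uv^*=0$, so the norm of the sum of these terms is the largest of their norms. Therefore
$$\|b-b_\delta\|\le\sum_{l\ge-1}2\cdot2^{2-l}\delta=32\delta .$$
Setting $b_0=b$ completes the path.
\end{proof}

The next lemma moves a lift along a path in the quotient. Letting a quasicentral approximate unit play the role of the parameter is a known device; compare \cite{Vo} and \cite{LSsemi}. By a polynomial over $A$ we mean a finite sum $f(x)$ of expressions $c_0xc_1x\cdots xc_k$ with $k\ge0$ and $c_i\in A$. Replacing each $c_i$ by $\dot c_i$ gives a polynomial $\dot f$ over $A/I$.

\begin{lemma}\label{move}
Let $a\in A$, and let $(b_t)_{0\le t\le1}$ be a continuous path in $A/I$ with $b_0=\dot a$. Let $F$ be a finite set of polynomials over $A$, and let $\varepsilon>0$. Then $b_1$ has a lift $a'$ such that
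\begin{equation}\label{est}
\|f(a')\|\le\max\Big\{\|f(a)\|,\ \max_t\|\dot f(b_t)\|\Big\}+\varepsilon\qquad(f\in F).
\end{equation}
If $a^n=0$ and $b_t^n=0$ for all $t$, one can also arrange that $(a')^n=0$.
\end{lemma}

\begin{proof}
Suppose first that the path is a segment, $b_t=\dot a+t\dot d$ with $d\in A$. Let $(u_\lambda)$ be an approximate unit of $I$ that is quasicentral for $A$. Each $a_\lambda=a+(1-u_\lambda)d$ is a lift of $b_1$. Consider the $C^*$-algebra of bounded nets in $A$ modulo the nets tending to $0$. It contains $A$ as the constant nets. The class $e$ of $(1-u_\lambda)$ is a positive contraction that commutes with $A$ and annihilates $I$.

Let $\pi$ be an irreducible representation of $C^*(A,e)$. Then $\pi(e)$ is a scalar $t\in[0,1]$, and $\pi(f(a+ed))=\pi(f(a+td))$. If $t=0$, the norm of this operator is at most $\|f(a)\|$. If $t>0$, then $\pi(I)=0$, and the norm is at most $\|\dot f(b_t)\|$. Since $\limsup_\lambda\|f(a_\lambda)\|=\|f(a+ed)\|$, we may take $a'=a_\lambda$ for large $\lambda$.

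In the general case, inscribe a polygonal path so close to the given one that each $\max_t\|\dot f(b_t)\|$ increases by at most $\varepsilon/2$. If it has $k$ edges, apply the first case to them in turn, with $\varepsilon/(2k)$ in place of $\varepsilon$.

For the last assertion, add $x$ and $x^n$ to $F$, and let $x_i$ be a lift of $b_1$ satisfying (\ref{est}) with $\varepsilon=1/i$. The sequence $(x_i)$ is bounded, $x_i^n\in I$, and $\|x_i^n\|\le1/i$. So the $n$-th power of $(x_i)\in\ell^\infty(A)$ belongs to the closed ideal $c_0(I)$. By the theorem of Olsen and Pedersen there are $y_i\in A$ with $y_i^n=0$, $y_i-x_i\in I$ and $\|y_i-x_i\|\to0$. Take $a'=y_i$ for large $i$.
\end{proof}

\begin{theorem}\label{qlift}
Every quasinilpotent $b\in A/I$ has a quasinilpotent lift.
\end{theorem}

\begin{proof}
Take the path $(b_\delta)$ of Theorem \ref{path} and put $M_n=\max_\delta\|b_\delta^n\|$. Each $b_\delta$ has spectrum $\{0\}$, so the path is a quasinilpotent element of $C([0,1],A/I)$. In other words, $M_n^{1/n}\to0$.

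Let $\delta_k=2^{-k}$. We construct nilpotent lifts $a_k$ of $b_{\delta_k}$ and positive integers $n_k$, for $k\ge1$, such that $\|a_{k+1}-a_k\|\le65\delta_k$ and
\begin{equation}\label{ind}
\|a_k^{n_j}\|<j^{-n_j},\qquad M_{n_j}<j^{-n_j}\qquad(j\le k).
\end{equation}
Let $a_1$ be any nilpotent lift of $b_{\delta_1}$, and take $n_1$ large. Suppose that $a_k$ and $n_1,\dots,n_k$ have been chosen. There is $n$ such that $a_k^n=0$ and $b_\delta^n=0$ for $\delta_{k+1}\le\delta\le\delta_k$. For these $\delta$ we also have $\|b_\delta-b_{\delta_k}\|\le64\delta_k$. Apply Lemma \ref{move} to $a_k$, to the part of the path from $b_{\delta_k}$ to $b_{\delta_{k+1}}$, and to
$$F=\{x-a_k,\ x^{n_1},\dots,x^{n_k}\}.$$
If $\varepsilon$ is small enough, we get a nilpotent lift $a_{k+1}$ of $b_{\delta_{k+1}}$ with $\|a_{k+1}-a_k\|\le65\delta_k$ and $\|a_{k+1}^{n_j}\|<j^{-n_j}$ for $j\le k$. Any sufficiently large $n_{k+1}$ completes the step.

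The sequence $(a_k)$ converges to a lift $a$ of $b$. By (\ref{ind}), $\|a^{n_j}\|^{1/n_j}\le1/j$ for all $j$, so the spectral radius of $a$ is $0$.
\end{proof}

\section{Majorants}

Following Loring and Shulman \cite{LSrad}, we shall correct the norms of a lift by conjugating it with $(1+w)^{1/2}$, where $w\in I$ is the sum of a series of positive elements. Their argument treats finitely many norms. The two lemmas below allow us to treat infinitely many.

\begin{lemma}\label{major}
Let $S$ be a relatively compact set of self-adjoint elements of $I$. There is a positive $g\in I$ such that $s\le g$ for all $s\in S$.
\end{lemma}

\begin{proof}
Recall that, for each $\gamma>0$, the positive elements of $I$ of norm less than $\gamma$ form an upward directed set. Passing to positive parts, we see that finitely many self-adjoint elements of $I$ of norm less than $\gamma$ have a common positive majorant in $I$ of norm less than $\gamma$.

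For $j\ge1$ choose a finite $2^{-j}$-net $S_j\subset S$. Let $g_0\in I$ be a positive majorant of $S_1$. Let $g_j\in I$ be a positive majorant, of norm less than $2^{1-j}$, of the finite set
$$\{s'-s''\;|\;s'\in S_{j+1},\ s''\in S_j,\ \|s'-s''\|<2^{1-j}\}.$$
Given $s\in S$, pick $s_j\in S_j$ with $\|s-s_j\|\le2^{-j}$. Then $s=s_1+\sum_{j\ge1}(s_{j+1}-s_j)$, so $s$ is majorized by $g=\sum_{j\ge0}g_j$.
\end{proof}

\begin{lemma}\label{lyap}
Let $a\in A$ be quasinilpotent, and let $R$ be a bounded subset of a finite-dimensional subspace of $a\,\mathbb C[a]$. Let $S$ be a relatively compact set of self-adjoint elements of $A$ such that $\dot s\le0$ for all $s\in S$. Then there is a positive $w\in I$ with
$$s+m^*wm\le w\qquad(s\in S,\ m\in R).$$
\end{lemma}

\begin{proof}
The positive parts of the elements of $S$ form a relatively compact subset of $I$. By Lemma \ref{major}, $S$ has a positive majorant $g\in I$.

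Choose $m_1,\dots,m_r\in a\,\mathbb C[a]$ such that every $m\in R$ has the form $\sum\alpha_jm_j$ with $\sum|\alpha_j|^2\le1$, and put $\Psi(x)=\sum_jm_j^*xm_j$. By the Cauchy--Schwarz inequality, $m^*xm\le\Psi(x)$ for $m\in R$ and $x\ge0$. Write $m_j=aq_j(a)$ and let $L=\max_j\|q_j(a)\|$. Then $\|\Psi^k(g)\|\le r^kL^{2k}\|a^k\|^2\|g\|$. Since $a$ is quasinilpotent, the series $w=\sum_{k\ge0}\Psi^k(g)$ converges to a positive element of $I$. Finally, $s+m^*wm\le g+\Psi(w)=w$.
\end{proof}

\section{Projectivity}

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra, $I$ a closed ideal of $A$, and $b\in A/I$.
\begin{enumerate}
\item[(i)] If $b$ is quasinilpotent and $d\in\mathbb N$, then $b$ has a quasinilpotent lift $a$ such that $\|p(a)\|=\|p(b)\|$ for every polynomial $p$ with $p(0)=0$ and $\deg p\le d$.
\item[(ii)] If $b$ is nilpotent, then $b$ has a lift $a$ such that $\|p(a)\|=\|p(b)\|$ for every polynomial $p$.
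\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we start with a quasinilpotent lift $a_0$, find a positive $w\in I$, and put $a=ya_0y^{-1}$, where $y=(1+w)^{1/2}$. As $\dot y=1$, this is again a quasinilpotent lift of $b$. The equality $\|p(a)\|=\|p(b)\|$ holds as soon as
\begin{equation}\label{goal}
p(a_0)^*(1+w)\,p(a_0)\le\|p(b)\|^2(1+w).
\end{equation}

(i) In view of (ii), which is proved independently below, we may assume that $b$ is not nilpotent. Take $a_0$ from Theorem \ref{qlift} and let
$$E=\{p(a_0)\;|\;p(0)=0,\ \deg p\le d\}.$$
For a non-zero polynomial $p$, the element $p(b)$ is a power of $b$ times an invertible element, so it is non-zero. Thus the quotient map is injective on $E$, and $R=\{m\in E\;|\;\|\dot m\|=1\}$ is compact. Lemma \ref{lyap}, with $S=\{m^*m-1\;|\;m\in R\}$, gives $w$ such that $m^*(1+w)m\le1+w$ for all $m\in R$. By homogeneity this is (\ref{goal}) for the required polynomials.

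(ii) We may assume that $b\ne0$. Let $n$ be least with $b^n=0$, and let $a_0$ be a lift with $a_0^n=0$. The space $E=a_0\mathbb C[a_0]$ has dimension at most $n-1$ and its image has dimension $n-1$. So the quotient map is injective on $E$.

For $m\in E$ let $\omega(m)$ be the largest point of the spectrum of $\operatorname{Re}\dot m$. If $\omega(m)\le0$, then $\|e^{t\dot m}\|\le1$ for $t\ge0$. But $e^{t\dot m}$ is a polynomial in $t$, so this forces $\dot m=0$, that is, $m=0$. As $\omega$ is continuous and positively homogeneous, there is $\kappa>0$ with
$$\|1+\dot m\|\ge1+\omega(m)\ge1+\kappa\|m\|\qquad(m\in E).$$
For non-zero $m\in E$ put
$$\tau_m=\|1+\dot m\|^2-1\ge2\kappa\|m\|+\kappa^2\|m\|^2,$$
$$s_m=\frac{2}{\tau_m}\,(m+m^*+m^*m)-2,\qquad r_m=\Big(\frac4{\tau_m^2}+\frac2{\tau_m}\Big)^{1/2}m .$$
We have $\|m\|/\tau_m\le1/(2\kappa)$ and $\|m\|^2/\tau_m\le1/\kappa^2$. Hence the $r_m$ form a bounded subset of $E$, and the $s_m$ form a bounded subset of a finite-dimensional space. Moreover,
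$$\tfrac12\tau_ms_m=(1+m)^*(1+m)-\|1+\dot m\|^2,$$
so $\dot s_m\le0$. Lemma \ref{lyap} gives a positive $w\in I$ with $s_m+r_m^*wr_m\le w$ for all $m$. Using the inequality $m^*w+wm\le\frac{\tau_m}2w+\frac2{\tau_m}m^*wm$, we obtain
\begin{align*}
(1+m)^*(1+w)(1+m)&-\|1+\dot m\|^2(1+w)\\
&=\tfrac12\tau_ms_m+m^*w+wm+m^*wm-\tau_mw\\
&\le\tfrac12\tau_m\,(s_m+r_m^*wr_m-w)\le0 .
\end{align*}
The case $m=0$ is trivial, so (\ref{goal}) holds whenever $p(0)=1$. By homogeneity it holds whenever $p(0)\ne0$, and by continuity it holds for all $p$.
\end{proof}

In the next statement, polynomials with a constant term are evaluated in the unitization. The theorem of \cite{Sh} is the case where $P$ is empty.

\begin{cor}
Let $n\in\mathbb N$, let $P$ be any set of polynomials, and let $C_p\ge|p(0)|$ for $p\in P$. The universal $C^*$-algebra of the relations
$$x^n=0,\qquad\|x\|\le1,\qquad\|p(x)\|\le C_p\quad(p\in P)$$
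is projective.
\end{cor}

\begin{proof}
A homomorphism from this algebra to $A/I$ is given by an element $b$ satisfying the relations. The lift of $b$ from Theorem \ref{main}(ii) satisfies them too, and so it defines a lift of the homomorphism.
\end{proof}

\begin{example}
Part (i) of Theorem \ref{main} becomes false if either of the conditions $p(0)=0$, $\deg p\le d$ is omitted. Let $H=L^2[0,1]$, and let $P_k$ be finite-rank projections increasing to $1$. Let $A$ be the algebra of norm-convergent sequences $(x_k)$ with $x_k\in P_kB(H)P_k$, and let $I$ be the ideal of null sequences. Then $A/I$ is the algebra of compact operators. The Volterra operator $V$ is compact and quasinilpotent, and $V+V^*\ge0$. Hence $b=(1+V)^{-1}-1$ is a non-zero quasinilpotent element of $A/I$ with $\|1+b\|\le1$.

Let $(a_k)$ be a quasinilpotent lift of $b$, so that each $a_k$ is a nilpotent matrix. Suppose that (\ref{eq}) holds for $p=1+x$, or that it holds for all the polynomials $(1+x)^j-1$. In either case $1+a_k$ is power bounded, which forces $a_k=0$ for all $k$. This contradicts $b\ne0$.
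\end{example}

\section{Olsen's questions}

From now on $H$ is a separable infinite-dimensional Hilbert space and $Q(H)$ is its Calkin algebra. Theorem \ref{main}(ii) gives at once the following.

\begin{cor}
If some power of $T\in B(H)$ is compact, there is a compact $K$ such that $\|p(T+K)\|=\|p(T)\|_e$ for all polynomials $p$.
\end{cor}

To show that this fails for general $T$, we use a curve similar in spirit to Whitney's arc of critical points \cite{Wh}.

\begin{lemma}\label{arc}
There are a continuous function $\gamma:[-1,1]\to\mathbb C$ and polynomials $p_n$ such that $p_n(\gamma(t))\to t$ and $p_n'(\gamma(t))\to0$ uniformly on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $G$ be the set of injective real-analytic maps $[-1,1]\to\mathbb C$ with nowhere vanishing derivative. Each of them extends to a univalent function on a neighborhood of $[-1,1]$. Let $O_n$ be the set of those $\gamma$ in the uniform closure $\overline G$ for which some polynomial $p$ satisfies
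$$\max_t|p(\gamma(t))-t|<1/n,\qquad\max_t|p'(\gamma(t))|<1/n .$$
The set $O_n$ is open in $\overline G$. By Baire's theorem it suffices to show that it is dense.

First, if $\gamma\in G$ and $\min|\gamma'|>n$, then $\gamma\in O_n$. Indeed, the arc $\gamma([-1,1])$ has connected complement. By Runge's theorem there is a polynomial $p$ with $p(\gamma(-1))=-1$ whose derivative is as close as we wish to $(\gamma^{-1})'$ on this arc. Then $p'\circ\gamma$ is close to $1/\gamma'$, and $(p\circ\gamma)'$ is close to $1$. This gives both inequalities.

Now let $\gamma\in G$ be arbitrary. Let $\sigma_k\in G$ be the constant-speed parametrization over $[-1,1]$ of the curve $t+ik^{-1/2}\sin\pi kt$, $-1\le t\le1$. This curve consists of $2k$ congruent arches, each of length at least $2k^{-1/2}$. Hence $|\sigma_k'|\ge2k^{1/2}$ and $|\sigma_k(t)-t|\le k^{-1}+k^{-1/2}$. For large $k$ the map $\gamma\circ\sigma_k$ is therefore defined, lies in $G$, and has derivative of modulus greater than $n$ everywhere. So it lies in $O_n$. Finally, $\gamma\circ\sigma_k\to\gamma$ uniformly.
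\end{proof}

\begin{theorem}\label{second}
There is an operator $T$ on a separable Hilbert space such that for every compact $K$ some polynomial $p$ satisfies $\|p(T+K)\|>\|p(T)\|_e$.
\end{theorem}

\begin{proof}
Let $u\in Q(H)$ be the image of the unilateral shift. It is a unitary of index $-1$. In $Q(H\oplus H)=M_2(Q(H))$ consider
$$h=\begin{pmatrix}\operatorname{Re}u&0\\0&\operatorname{Re}u\end{pmatrix},\qquad x=\begin{pmatrix}0&(2+\operatorname{Im}u)^{1/2}\\0&0\end{pmatrix},\qquad b=\gamma(h)+x,$$
with $\gamma$ as in Lemma \ref{arc}. Since $hx=xh$ and $x^2=0$,
$$p_n(b)=p_n(\gamma(h))+p_n'(\gamma(h))\,x\to h .$$
So the closed algebra $\mathcal B$ generated by $1$ and $b$ contains $h$. Hence it contains $\gamma(h)$, and also $x$.

Let $T$ be a lift of $b$. Suppose that $K$ is compact and $\|p(T+K)\|\le\|p(b)\|$ for all $p$. Then $p(b)\mapsto p(T+K)$ extends to a contractive unital homomorphism $\Phi:\mathcal B\to B(H\oplus H)$, and $\Phi(v)$ is a lift of $v$ for each $v\in\mathcal B$. Put $Y=\Phi(h)$ and $X=\Phi(x)$. Since $\|e^{itY}\|=\|\Phi(e^{ith})\|\le1$ for all real $t$, the operator $Y$ is self-adjoint. It commutes with $X$, hence with $X^*X$. Thus $Y+i(X^*X-2)$ is normal. Its image in the Calkin algebra is
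$$h+i(x^*x-2)=\begin{pmatrix}\operatorname{Re}u-2i&0\\0&u\end{pmatrix},$$
which is invertible and has index $-1$. But a normal Fredholm operator has index $0$, a contradiction.
\end{proof}

For a single polynomial we can use Lemma \ref{move} again, provided that there is a direction in which $\|p(b)\|$ decreases.

\begin{lemma}\label{descent}
Let $b$ be an element of a unital $C^*$-algebra $B$, and let $p$ be a non-constant polynomial with $\|p(b)\|=1$. Suppose that $|p(\zeta)|\ne1$ for every zero $\zeta$ of $p'$ in the spectrum of $b$. Then there is $v\in B$ such that $\|p(b+tv)\|<1$ for all small $t>0$.
\end{lemma}

\begin{proof}
Put $c=p(b)$. If $p=\sum_k\alpha_kx^k$, let
$$Dv=\sum_{k\ge1}\alpha_k\sum_{i+j=k-1}b^ivb^j,$$
so that $p(b+tv)=c+tDv+O(t^2)$. Let $\Sigma$ be the set of states $\psi$ of $B$ with $\psi(c^*c)=1$. We claim that for each $\psi\in\Sigma$ the functional $v\mapsto\psi(c^*Dv)$ is non-zero.

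Suppose that it is zero for some $\psi$. We work in the GNS representation of $\psi$, with cyclic vector $\xi$. We shall use repeatedly that a contraction $Z$ with $\|Z\eta\|=\|\eta\|$ satisfies $Z^*Z\eta=\eta$. In particular $c^*c\xi=\xi$. For $w\in B$ we have $D(wb-bw)=wc-cw$, whence $\psi(c^*wc)=\psi(c^*cw)=\psi(w)$. Therefore
$$\psi(c^{*n}wc^n)=\psi(w)\qquad(w\in B,\ n\ge0).$$
Taking $w=1$ gives $c^{*n}c^n\xi=\xi$. Taking $w=c^ng^*gc^{*n}$ then gives $\|gc^{*n}\xi\|=\|g\xi\|$ for all $g\in B$. The case $g=1$ shows that $c^nc^{*n}\xi=\xi$. If $g$ commutes with $c$, the vector $\eta=gc^{*n}\xi$ thus satisfies $c^n\eta=g\xi$ and $\|c^n\eta\|=\|\eta\|$. Hence $c^{*n}c^n\eta=\eta$, that is,
\begin{equation}\label{comm}
c^{*n}g\xi=gc^{*n}\xi\qquad\text{whenever }gc=cg .
\end{equation}
It follows that $c$ and $c^*$ shift the sequence $\dots,c^{*2}\xi,c^*\xi,\xi,c\xi,c^2\xi,\dots$ by one step in opposite directions. So $c$ restricts to a unitary on the closed span $L$ of this sequence.

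Let $q(z)=\prod(z-p(\zeta))$, the product being over the zeros $\zeta$ of $p'$ in the spectrum of $b$. The rational function $(q\circ p)/p'$ has no poles in this spectrum. Let $g$ be its value at $b$. By (\ref{comm}), for all $n,k\ge0$,
$$D(c^{*n}c^kg)\,\xi=p'(b)\,g\,c^kc^{*n}\xi=q(c)\,c^kc^{*n}\xi .$$
By our assumption on $\psi$, these vectors are orthogonal to $c\xi$. But $q$ has no zeros on the unit circle, so $q(c)$ is invertible on $L$, and these vectors span a dense subspace of $L$. As $c\xi$ is a unit vector in $L$, this is a contradiction. The claim is proved.

The functionals $\psi(c^*D\,\cdot\,)$, $\psi\in\Sigma$, thus form a weak$^*$ compact convex set not containing $0$. By the Hahn--Banach theorem there is $v\in B$ with $\operatorname{Re}\psi(c^*Dv)<0$ for all $\psi\in\Sigma$. Suppose that $\|p(b+t_jv)\|\ge1$ for some sequence $t_j\downarrow0$. Then there are states $\psi_j$ with
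$$1\le\psi_j(c^*c)+2t_j\operatorname{Re}\psi_j(c^*Dv)+O(t_j^2).$$
Since $\psi_j(c^*c)\le1$, any weak$^*$ cluster point $\psi$ of $(\psi_j)$ lies in $\Sigma$ and satisfies $\operatorname{Re}\psi(c^*Dv)\ge0$. This contradicts the choice of $v$.
\end{proof}

\begin{theorem}\label{first}
Let $T\in B(H)$ and let $p$ be a non-constant polynomial. Suppose that $|p(\zeta)|\ne\|p(T)\|_e$ for every zero $\zeta$ of $p'$ in the essential spectrum of $T$. Then there is a compact $K$ with $\|p(T+K)\|=\|p(T)\|_e$.
\end{theorem}

\begin{proof}
If $p(T)$ is compact, then $p(T+K)=0$ for some compact $K$ by Olsen's theorem \cite{Ol71}. So we may assume that $\|p(T)\|_e=1$. Let $b=\dot T$. By Lemma \ref{descent}, after rescaling $v$, there is $v\in Q(H)$ with $\|p(b+tv)\|<1$ for $0<t\le1$.

Loring and Shulman \cite{LSrad} proved that for every operator $X$, the infimum of $\|p(X+K)\|$ over compact $K$ equals $\|p(X)\|_e$. So $b+v$ has a lift $a_0$ with $\|p(a_0)\|<1$. Suppose that $a_k$ is a lift of $b+2^{-k}v$ with $\|p(a_k)\|<1$. Apply Lemma \ref{move} to the segment from $b+2^{-k}v$ to $b+2^{-k-1}v$, with $F=\{p,\ x-a_k\}$ and small $\varepsilon$. We get a lift $a_{k+1}$ of $b+2^{-k-1}v$ such that
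$$\|p(a_{k+1})\|<1,\qquad\|a_{k+1}-a_k\|\le2^{-k}(\|v\|+1).$$
The limit of $(a_k)$ is a lift $T+K$ of $b$ with $\|p(T+K)\|\le1$. The opposite inequality holds for every lift.
\end{proof}

\end{document}
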